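\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Ka}{\overline{K}}
\newcommand{\Ra}{\overline{R}}
\newcommand{\ka}{\overline{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\gal}{\widehat{\mu}}
\newcommand{\KVar}{\mathbf{K}^{\gal}(\mathrm{Var}_k)}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Vol}{Vol}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[An elementary proof of the tropical Fubini theorem]
{An elementary proof of the tropical motivic Fubini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

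\begin{abstract}
We give a short proof of Nicaise and Payne's motivic Fubini theorem for the
tropicalization map. It uses three formal properties of the motivic volume,
quantifier elimination for algebraically closed valued fields, and two elementary
lemmas on polynomials. It requires neither resolution of singularities nor the
structure theorems of Hrushovski and Kazhdan, and it yields the equivariant
statement without any computation with Galois actions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_0=k(\!(t)\!)$, where the field $k$ has characteristic zero and contains all
roots of unity. Hrushovski and Kazhdan \cite{HK} attach to a semi-algebraic set $S$
over $K_0$ its motivic volume $\Vol(S)$, an element of the Grothendieck ring $\KVar$
of $k$-varieties with an action of $\gal=\varprojlim\mu_n(k)$. Motivic nearby fibers
and motivic Milnor fibers are examples of such volumes.

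\subsection{The tropical motivic Fubini theorem}
Nicaise and Payne showed that a motivic volume can be computed one tropical fiber
at a time \cite[3.1.3]{NP}. From this they deduced the Davison--Meinhardt conjecture
and a new proof of the integral identity of Kontsevich and Soibelman. Our purpose is
to give an elementary proof of their theorem, in its original generality.

\begin{thm*}[Nicaise--Payne]
Let $S$ be a semi-algebraic subset of $\GG^n_{m,K_0}\times_{K_0}Y$, where $n\geq 1$
and $Y$ is a $K_0$-variety, and let $\pi$ be the projection to $\GG^n_{m,K_0}$. Then
$w\mapsto \Vol(S\cap(\trop\circ\pi)^{-1}(w))$ is a constructible function on $\Q^n$,
and its integral with respect to the bounded Euler characteristic $\chi'$ equals
$\Vol(S)$ in $\KVar$.
\end{thm*}

The proof exploits the group $U$ of elements $u$ with $\val(u-1)>0$. This group has
volume $1$, so we may multiply any set by a power of $U$. A $U^n$-stable subset of an
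$n$-dimensional torus is piecewise a product $S'\times\trop^{-1}(\Gamma)$ with $S'$
contained in a single tropical fiber. For such a product the theorem is clear,
whatever the volume of $S'$ may be. To reach this case we eliminate the other
coordinates one by one. We replace a coordinate $y$ by the values of finitely many
polynomials and of all their derivatives in $y$, and then thicken the resulting set
by letting $U$ act on each new coordinate. A valued analogue of Thom's lemma shows
that, piecewise, this merely multiplies the set by a power of $U$.

\subsection{Earlier work}
Nicaise and Payne treat sch\"on varieties by means of tropical compactifications and
$\gal$-equivariant \'etale coordinates. They reduce to that case by a theorem of
Luxton and Qu \cite{LQ}, which rests on resolution of singularities. Nguyen \cite{Ng}
recovers the theorem from a theory of equivariant motivic integration on special
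rigid varieties, in which the class of the affine line is inverted. The work closest
to ours is that of Forey and Yin \cite{FY}. They prove a version of the theorem
inside the model-theoretic formalism of \cite{HK}, where volumes are computed by
passing to the sort $\mathrm{RV}=\Ka^{\times}/U$ and decomposing definable sets in
that sort into twistoids.

Several of our ideas come from elsewhere. The strategy of reducing, one variable at a
time, to sets pulled back from $\mathrm{RV}$ is due to Hrushovski and Kazhdan; see
also \cite{Yin}. Our Step~1 is a concrete form of their splitting of $\mathrm{RV}$
into a residue field part and a value group part. Induction on derivatives goes back
to Cohen \cite{Co} and Denef \cite{De}. Lemma~\ref{lem:thom} is modeled on Thom's
lemma in real algebraic geometry \cite[\S2.5]{BCR}, and the fact about polynomials on
discs in its proof is well known. Lemma~\ref{lem:generic} amounts to evaluating
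polynomials at a generic point of an open polydisc, in the spirit of \cite{HHM}.

The simplification comes from taking the polynomials themselves as coordinates and
thickening by $U$. We never choose roots or centers of discs, so there are no finite
covers, descent arguments or compactness arguments, and we never have to identify a
variety over $k$. The existence of $\Vol$ is needed to state the theorem. Beyond the
properties (V1)--(V3) below we use nothing about it; in particular, we do not use any
description of the Grothendieck ring of semi-algebraic sets.

\subsection{Plan of the paper}
Section~\ref{sec:vol} recalls the definitions and states the results that we quote.
Section~\ref{sec:proof} contains the proof. Section~\ref{sec:general} records the
generality in which it works.

\subsection{Notation}
A variety is a scheme of finite type over a field. We fix an algebraic closure $\Ka$
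of $K_0$, with valuation $\val\colon\Ka\to\Q\cup\{\infty\}$, valuation ring $\Ra$,
maximal ideal $\fm$ and residue field $\ka$. We put $T=\Ka^{\times}$ and $U=1+\fm$.
The map $\trop\colon T^n\to\Q^n$ applies $\val$ to each coordinate.

For $a,b\in\Ka$ we write $a\sim b$ if $aU=bU$, that is, if $a=b$ or
$\val(a-b)>\val(a)$. Thus $0$ is equivalent only to itself. A \emph{disc} is a set
$a+c\fm$ with $a,c\in\Ka$. We allow $c=0$, so that every class $aU$ is a disc. Any
point of a disc can serve as its center, and two discs that meet are nested.

\section{Motivic volumes}\label{sec:vol}

\subsection{Polyhedra and constructible sets}
A \emph{polyhedron} in $\Q^n$ is the solution set of finitely many non-strict affine
inequalities with rational coefficients. Finite Boolean combinations of polyhedra are
called \emph{constructible}. The \emph{bounded Euler characteristic} $\chi'$ is the
unique additive $\Z$-valued function of constructible sets that equals $1$ on all
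non-empty polyhedra \cite[\S2.2]{NP}. By uniqueness, it is preserved by injective
affine maps. Note that $\chi'(\Q_{>0})=\chi'(\Q_{\geq0})-\chi'(\{0\})=0$.

\subsection{Semi-algebraic sets}
Let $X$ be a $K_0$-variety. The \emph{semi-algebraic subsets} of $X$ are the members
of the Boolean algebra of subsets of $X(\Ka)$ generated by the sets
\[
\{x\in V(\Ka)\mid \val f(x)\leq\val g(x)\},
\]
where $V\subset X$ is affine open and $f,g\in\mathcal{O}(V)$. Thus our semi-algebraic
sets are always defined over $K_0$. When $X$ is a subvariety of an affine space, we
can clear denominators and use only inequalities between valuations of polynomials
over $K_0$. A map is semi-algebraic if its graph is.

We use Robinson's quantifier elimination in the following form
\cite[Theorem~7.1(i)]{HHM}: \emph{a subset of $\Ka^d$ is semi-algebraic if it is
defined by a first-order formula built from the ring operations, the relation
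$\val(a)\leq\val(b)$ and constants in $K_0$.}

\subsection{The motivic volume}
Let $\LL\in\KVar$ be the class of the affine line. The motivic volume of \cite{HK}
has the following properties, which are part of its defining characterization
\cite[\S2.5]{NP}.
\begin{enumerate}
\item[(V1)] It is additive on finite disjoint unions and invariant under
semi-algebraic bijections.
\item[(V2)] $\Vol(S\times S')=\Vol(S)\Vol(S')$.
\item[(V3)] $\Vol(\trop^{-1}(\Gamma))=\chi'(\Gamma)(\LL-1)^n$ for all $n\geq0$ and
all constructible $\Gamma\subset\Q^n$.
\end{enumerate}
The case $n=0$ says that a point has volume $1$. Since $U$ is a translate of
$\fm=\{0\}\sqcup\trop^{-1}(\Q_{>0})$, it has volume $1$ as well. Hence
\begin{equation}\label{eq:U}
\Vol(S\times U^q)=\Vol(S)\qquad\text{for all }q\geq0.
\end{equation}

\section{Proof of the Fubini theorem}\label{sec:proof}

\subsection{Constructible functions and a first reduction}
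A function $\varphi\colon\Q^n\to\KVar$ is \emph{constructible} if it takes finitely
many values and its level sets are constructible. Its integral is
\[
\int\varphi\,d\chi'=\sum_{\alpha}\alpha\,\chi'(\varphi^{-1}(\alpha)),
\]
which is additive in $\varphi$. For a constructible set $\Gamma$, we write
$\int_\Gamma\varphi\,d\chi'$ for the integral of $\varphi\cdot\mathbf{1}_\Gamma$.
The next fact is standard; we include the proof, as in \cite[\S3.1]{NP}.

\begin{lem}\label{lem:push}
If $\varphi$ is constructible on $\Q^q\times\Q^n$, then the function
$\psi(w)=\int_{\Q^q\times\{w\}}\varphi\,d\chi'$ is constructible on $\Q^n$, and
$\int\psi\,d\chi'=\int\varphi\,d\chi'$.
\end{lem}

\begin{proof}
By inclusion-exclusion, $\varphi$ is a finite sum of functions
$\alpha\mathbf{1}_\Gamma$ with $\Gamma$ a non-empty polyhedron. For such a function
we have $\psi=\alpha\mathbf{1}_{\Gamma'}$, where the projection $\Gamma'$ of $\Gamma$
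is again a non-empty polyhedron. Both integrals then equal $\alpha$.
\end{proof}

\begin{definition}
A subset $S$ of $\Ka^d\times T^n$ is \emph{saturated} if $(x,uz)\in S$ whenever
$(x,z)\in S$ and $u\in U^n$. For $w\in\Q^n$ we set
$S_w=\{(x,z)\in S\mid\trop(z)=w\}$.
\end{definition}

We will prove the theorem in the following form.

\begin{thm}\label{thm:sat}
Let $d,n\geq0$ and let $S\subset\Ka^d\times T^n$ be semi-algebraic and saturated.
Then $w\mapsto\Vol(S_w)$ is constructible, and its integral is $\Vol(S)$.
\end{thm}

This implies the theorem in the introduction. Indeed, that statement is additive in
$S$, so after partitioning $Y$ into affine subvarieties we may assume that
$S\subset T^n\times\Ka^e$ for some $e$. The set
\[
S'=\{(x,u\pi(x))\mid x\in S,\ u\in U^n\}\subset\Ka^{n+e}\times T^n
\]
is semi-algebraic and saturated. The map $(x,u)\mapsto(x,u\pi(x))$ identifies
$S\times U^n$ with $S'$, and $(S\cap(\trop\circ\pi)^{-1}(w))\times U^n$ with $S'_w$.
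By \eqref{eq:U}, it suffices to apply Theorem~\ref{thm:sat} to $S'$.

The proof of Theorem~\ref{thm:sat} is by induction on $d$, for all $n$ at once.

\subsection{Inequalities for saturated sets}\label{ss:generic}
Let $P=\sum_m c_mZ^m$ be a non-zero polynomial in $\Ka[Z_1,\ldots,Z_n]$, and let
$z\in T^n$. Put
\[
v_z(P)=\min_m\val(c_mz^m),
\]
and call the exponents $m$ and the terms $c_mz^m$ that attain this minimum
\emph{dominant}. Choose a dominant term $c$ and consider
\begin{equation}\label{eq:expand}
c^{-1}P\bigl(z(1+h)\bigr)=\sum_m\frac{c_mz^m}{c}\,(1+h)^m\ \in\ \Ra[h_1,\ldots,h_n],
\end{equation}
where $1+h=(1+h_1,\ldots,1+h_n)$. Its reduction modulo $\fm$ is non-zero, because the
polynomials $(1+h)^m$ are linearly independent over $\ka$. Let $o_z(P)$ be the order
of vanishing of this reduction at $h=0$. It does not depend on $c$. We set
\[
\nu_z(P)=(v_z(P),o_z(P))\in\Q\times\Z,\qquad \nu_z(0)=\infty,
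\]
and order these values lexicographically, with $\infty$ the largest. Two properties
can be read off from the definition.
\begin{enumerate}
\item[(a)] The integer $o_z(P)$ is determined by the set of dominant exponents and
the ratios between the dominant terms.
\item[(b)] The value $\nu_z(P)$ is unchanged if each coefficient of $P$ is replaced
by an equivalent one.
\end{enumerate}

\begin{lem}\label{lem:generic}
Let $P_1,\ldots,P_r\in\Ka[Z_1,\ldots,Z_n]$, and let $S\subset T^n$ be defined by a
Boolean combination of the conditions $\val P_i(z)\leq\val P_j(z)$. If $S$ is
saturated, then it is also defined by the same Boolean combination of the conditions
$\nu_z(P_i)\leq\nu_z(P_j)$.
\end{lem}

\begin{proof}
Fix $z\in T^n$. For each non-zero $P_i$, put $o_i=o_z(P_i)$ and let $H_i\neq0$ be the
homogeneous part of degree $o_i$ in the reduction of \eqref{eq:expand}. As $\ka$ is
infinite, we can choose $a\in\Ra^n$ whose reduction is not a zero of any $H_i$.
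Substitute $h=\tau a$ in \eqref{eq:expand}, where $\tau\in T$ has small valuation
$\varepsilon>0$. The part of degree $o_i$ has valuation exactly $\varepsilon o_i$.
The monomials of higher degree have larger valuation. So do those of lower degree
when $\varepsilon$ is small enough, since their coefficients lie in $\fm$. Thus the
point $z^*=z(1+\tau a)$ satisfies
\[
\val P_i(z^*)=v_z(P_i)+\varepsilon\,o_z(P_i).
\]
For small $\varepsilon$ it follows that, for all $i$ and $j$, we have
$\val P_i(z^*)\leq\val P_j(z^*)$ if and only if $\nu_z(P_i)\leq\nu_z(P_j)$. Finally,
$z^*\in zU^n$, so $z\in S$ if and only if $z^*\in S$.
\end{proof}

\subsection{Step 1: subsets of a torus}

\begin{prop}\label{prop:base}
Theorem~\ref{thm:sat} holds for $d=0$.
\end{prop}

\begin{proof}
Choose polynomials $P_1,\ldots,P_r$ that define $S\subset T^n$. Each non-zero term
$c_mZ^m$ of each $P_i$ gives an affine function
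$w\mapsto\val(c_m)+\langle m,w\rangle$ on $\Q^n$. Partition $\Q^n$ into finitely many
non-empty constructible sets on which the difference of any two of these functions
has constant sign (positive, zero or negative). Let $\Gamma$ be one of these sets.
It is enough to find $\alpha\in\KVar$ such that
\begin{equation}\label{eq:cell}
\Vol(S_w)=\alpha\ \text{ for all }w\in\Gamma,\qquad
\Vol(S\cap\trop^{-1}(\Gamma))=\alpha\,\chi'(\Gamma).
\end{equation}

Let $M$ be the group of all $m\in\Z^n$ such that $\langle m,\cdot\rangle$ is constant
on $\Gamma$. Since $\Z^n/M$ is torsion-free, $\Z^n$ has a basis $m_1,\ldots,m_n$
whose first $p$ members form a basis of $M$. Use
\[
z'=(z^{m_1},\ldots,z^{m_p}),\qquad z''=(z^{m_{p+1}},\ldots,z^{m_n})
\]
as coordinates on $T^n$, and the linear forms $\langle m_j,\cdot\rangle$ as
coordinates on $\Q^n$. Then $\Gamma=\{w'\}\times\Gamma''$ for some $w'\in\Q^p$ and
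some constructible $\Gamma''\subset\Q^{n-p}$, and $\chi'(\Gamma'')=\chi'(\Gamma)$.

Let $z$ range over $\trop^{-1}(\Gamma)=\trop^{-1}(w')\times\trop^{-1}(\Gamma'')$, and
consider the non-zero $P_i$. Their dominant exponents do not vary, and neither do the
signs of the differences $v_z(P_i)-v_z(P_j)$. Two dominant exponents of $P_i$ differ
by an element of $M$, so the ratio of the corresponding terms depends only on $z'$.
By (a), so does $o_z(P_i)$. Lemma~\ref{lem:generic} now shows that whether $z$ lies
in $S$ depends only on $z'$. In other words,
\[
S\cap\trop^{-1}(\Gamma)=S'\times\trop^{-1}(\Gamma''),
\]
where $S'$ is the projection of the left-hand side to $T^p$. This set is
semi-algebraic by quantifier elimination. For $w=(w',w'')\in\Gamma$ we get
$S_w=S'\times\trop^{-1}(w'')$. By (V1)--(V3), the equalities \eqref{eq:cell} hold
with $\alpha=\Vol(S')(\LL-1)^{n-p}$.
\end{proof}

\subsection{A valued analogue of Thom's lemma}

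\begin{lem}\label{lem:thom}
Let $f_1,\ldots,f_s\in\Ka[y]$, with $f_1=y$. Assume that each derivative $f_j'$ is
constant or occurs among $f_1,\ldots,f_{j-1}$. Then for every $b\in\Ka$ the set
\[
D=\{y\in\Ka\mid f_j(y)\sim f_j(b)\text{ for }j=1,\ldots,s\}
\]
is a disc, and some $f_i$ maps $D$ bijectively onto $f_i(b)U$.
\end{lem}

\begin{proof}
We will use the following observation twice.
\begin{enumerate}
\item[$(*)$] A polynomial with constant term $1$ and no zero in $\fm$ lies in
$\Ra[y]$.
\end{enumerate}
Indeed, such a polynomial is a product of factors $1-y/a$ with $\val(a)\leq0$.

We argue by induction on $s$, the case $s=1$ being clear. Let $s>1$, put $f=f_s$, and
let $E\supset D$ be the disc associated with $f_1,\ldots,f_{s-1}$ and $b$. If $D=E$,
we are done. Otherwise $E$ is infinite and $f$ is not constant, so $f'$ does not
vanish identically on $E$. The values of $f'$ on $E$ are all equivalent, so none of
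them is zero. Write $E=b+c\fm$ and define a polynomial $g$ by
\[
f(b+cy)=f(b)+cf'(b)\,g(y).
\]
Then $g(0)=0$, $g'(0)=1$, and $g'$ has no zero in $\fm$. By $(*)$ we have
$g'\in\Ra[y]$. Since $\Q\subset\Ra$, this gives $g\in y+y^2\Ra[y]$, and therefore
\[
g(y_1)-g(y_2)\sim y_1-y_2\qquad\text{for all }y_1,y_2\in\fm.
\]
Thus $g$ is injective on $\fm$ and preserves valuations there. It also takes every
non-zero value $a\in\fm$ on $\fm$: otherwise $(*)$ would apply to $1-g/a$, whose
linear coefficient $-1/a$ is not in $\Ra$. So $g$ is a valuation-preserving
permutation of $\fm$.

It follows that $f$ maps $E$ bijectively onto a disc, and that every subdisc of
$f(E)$ containing $f(b)$ has a disc as its preimage in $E$. The discs $f(E)$ and
$f(b)U$ are nested, and $f(E)\not\subset f(b)U$ because $D\neq E$. Hence
$f(b)U\subset f(E)$. The preimage of $f(b)U$ in $E$ is $D$, so the lemma holds with
$i=s$.
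\end{proof}

\subsection{Step 2: the general case}
Let $d\geq1$, and assume Theorem~\ref{thm:sat} for $d-1$ and all $n$. Let
$S\subset\Ka^d\times T^n$ be semi-algebraic and saturated. We write its points as
$(x,y,z)$, with $x\in\Ka^{d-1}$, $y\in\Ka$ and $z\in T^n$.

Choose polynomials that define $S$, and view them as polynomials in $z$ with
coefficients in $K_0[x,y]$. Put $f_1=y$, and let $f_2,\ldots,f_s$ be these
coefficients together with all their iterated derivatives in $y$, listed by
increasing degree in $y$. Set
\[
D(x,y)=\{y'\in\Ka\mid f_j(x,y')\sim f_j(x,y)\text{ for }j=1,\ldots,s\}.
\]
For fixed $x$, these sets partition $\Ka$. The fiber of $S$ over any point of $\Ka^d$
is a saturated subset of $T^n$, so Lemma~\ref{lem:generic} and property (b) in
Section~\ref{ss:generic} give
\begin{equation}\label{eq:stable}
(x,y,z)\in S,\quad y'\in D(x,y)\quad\Longrightarrow\quad(x,y',z)\in S.
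\end{equation}

By Lemma~\ref{lem:thom}, there is an index $i$ such that $f_i(x,\cdot)$ maps $D(x,y)$
bijectively onto $f_i(x,y)U$. Let $i(x,y)$ be the least one, and let
$J(x,y)=\{j\mid f_j(x,y)\neq0\}$. The pair $(i(x,y),J(x,y))$ takes finitely many
values, and its level sets are semi-algebraic by quantifier elimination. It is
independent of $z$ and constant on each set $\{x\}\times D(x,y)$. If we partition $S$
according to its value, every piece is therefore saturated and satisfies
\eqref{eq:stable}. By additivity we may replace $S$ by one piece, keeping the same
polynomials $f_j$. So assume that the pair has a constant value $(i,J)$ on $S$.

We now trade the coordinate $y$ for torus coordinates indexed by $J$. Let
$H\subset U^J$ be the subgroup defined by $u_i=1$ if $i\in J$, and let $H=U^J$
otherwise. Let $W$ be the image of the map
\[
\Phi\colon S\times U^J\to\Ka^{d-1}\times T^J\times T^n,\qquad
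(x,y,z,u)\mapsto\bigl(x,(u_jf_j(x,y))_{j\in J},z\bigr).
\]
Then $W$ is semi-algebraic by quantifier elimination, and it is saturated with
respect to the torus $T^J\times T^n$.

\begin{lem}\label{lem:bij}
The map $\Phi$ restricts to a bijection $S\times H\to W$.
\end{lem}

\begin{proof}
Let $(x,\xi,z)=\Phi(x,y,z,u)$ be a point of $W$, and set $\xi_j=0$ for $j\notin J$.
A preimage $(x,y',z,u')$ of this point in $S\times U^J$ is determined by $y'$, since
$u'_j=\xi_j/f_j(x,y')$ for $j\in J$. The values $y'$ that occur are those for which
$(x,y',z)\in S$ and $f_j(x,y')\sim\xi_j$ for $j=1,\ldots,s$. By \eqref{eq:stable},
these are exactly the elements of $D(x,y)$. The preimage lies in $S\times H$ if and
only if $f_i(x,y')=\xi_i$; when $i\notin J$, both conditions hold automatically.
Since $\xi_i\in f_i(x,y)U$, the choice of $i$ guarantees that exactly one
$y'\in D(x,y)$ satisfies this equation.
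\end{proof}

For $w\in\Q^n$, let $W(w)$ be the subset of $W$ where $\trop(z)=w$. It is again
semi-algebraic and saturated. The bijection in Lemma~\ref{lem:bij} is semi-algebraic
and preserves $z$, and $H$ is a power of $U$. So \eqref{eq:U} yields
\[
\Vol(S)=\Vol(W),\qquad\Vol(S_w)=\Vol(W(w)).
\]
Apply the induction hypothesis to $W$ and to each $W(w)$. It shows that the function
$\varphi(v,w)=\Vol(W_{(v,w)})$ is constructible on $\Q^J\times\Q^n$, and that
\[
\Vol(S)=\int\varphi\,d\chi',\qquad
\Vol(S_w)=\int_{\Q^J\times\{w\}}\varphi\,d\chi'.
\]
By Lemma~\ref{lem:push}, the function $w\mapsto\Vol(S_w)$ is constructible and has
integral $\Vol(S)$. This proves Theorem~\ref{thm:sat}, and with it the theorem stated
in the introduction.\qed

\section{Further generalizations}\label{sec:general}
We have not used the structure of the ring $\KVar$, the completeness of $K_0$, or the
roots of unity in $k$. The proof therefore applies without change in the following
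setting. Let $K_0$ be any valued field of residue characteristic zero whose value
group is a non-zero subgroup of $\Q$, and fix an extension of the valuation to $\Ka$.
Let $A$ be a commutative ring and let $\LL\in A$. Then every $A$-valued function of
semi-algebraic sets over $K_0$ that satisfies (V1)--(V3) also satisfies the tropical
Fubini theorem. The hypothesis on the characteristic is used only in
Lemma~\ref{lem:thom}.

\end{document}
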